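# A Sharp Connectivity Threshold for the Rotating State of Delay-Coupled Swarms on Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-propelled agents that attract one another with a time delay can gather into a group that circles a fixed point. Mean-field calculations and simulations indicate that this rotating state survives on a dense Erdős–Rényi communication network. We determine how sparse the network can be. For effective coupling $\alpha$ and delay $\tau$ with $\alpha\tau^2\ge\pi^2/2$, we give an explicit constant $c^*(\alpha,\tau)>1$ such that the critical mean degree for $N$ agents is $c^*\ln N$. Above it, and away from one explicit parameter curve, the full swarm has an exponentially stable rotating solution that agrees with the mean-field prediction. Below it, every rotating solution close to that prediction is unstable. The instability is caused by the agents of smallest degree and does not appear in the center-of-mass equation.

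---

Animal groups and robot teams produce organized motion from simple pairwise rules. In engineered swarms the information behind these rules arrives late, and each vehicle can afford only a few links. A designer therefore needs to know how many links a given pattern requires.

A standard model combines self-propulsion with delayed linear attraction. Its globally coupled mean-field theory has translating, ring and rotating states [2]. Szwaykowska, Mier-y-Teran-Romero and Schwartz [1] argued that on an Erdős–Rényi network these states persist, with the coupling multiplied by the fraction of active links. Their derivation neglects deviations from the center of mass and assumes an almost complete graph. Simulations support it down to about 40% of the links.

Later work added heterogeneous agents and experiments [3]. Hindes, Szwaykowska and Schwartz [4] treated general degree distributions by replacing the graph with its annealed average, and found that low-degree agents can follow a different pattern from the rest. Hindes et al. [5] derived the characteristic equations of the large, globally coupled swarm. They showed that modes transverse to the center of mass can destabilize the rotating state, and listed incomplete networks as future work. The nonlinear stability theorems of [6], [7] assume global coupling and no delay.

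In this paper we study the rotating state on the random graph itself, with no closure or annealing. We prove that the scaling of [1] holds when the fraction of active links is as small as a constant times $(\ln N)/N$, and we find the sharp constant. The threshold lies strictly above the one at which the graph becomes connected. To our knowledge, neither persistence on the actual graph nor the existence of a threshold has been proved before.

Three techniques are borrowed. The leave-one-out argument follows [8], [9]. Localization at vertices of extreme degree is known for adjacency matrices [10]. Bounding distant entries of an inverse by polynomial approximation goes back to [11].

## I. Problem Statement

Let $A$ be the adjacency matrix of $G(N,p)$, in which each undirected link is present independently with probability $p$. Put $d=Np$. Writing positions as complex numbers, the model of [1] is

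$$\ddot z_j=(1-|\dot z_j|^2)\dot z_j-\frac{\alpha}{d}\sum_l A_{jl}\big(z_j(t)-z_l(t-\tau)\big).\tag{1}$$

Here $\alpha=ap$ is the effective coupling of [1]. We hold $\alpha$ and $\tau$ fixed as $N\to\infty$, and assume throughout that

$$\alpha\tau^2\ge\pi^2/2.$$

This includes the rotating-state examples of [1], where $\tau=4.5$ and $0.4\le\alpha\le1$. Let $B=A/d$, let $x_j=\sum_lB_{jl}$ be the relative degree of agent $j$, and let $k_j=\alpha x_j$.

A *rigid rotation* is a solution $z_j=\zeta_je^{i\Omega t}$. With $S_j=\Omega^2|\zeta_j|^2$ the squared speed, it satisfies

$$[k_j-\Omega^2+i\Omega(S_j-1)]\zeta_j=\alpha e^{-i\Omega\tau}(B\zeta)_j.\tag{2}$$

Linearize in the rotating frame, using each perturbation and its conjugate as coordinates. The characteristic matrix is

$$\mathcal M(\lambda)=\operatorname{diag}(M_j)-B\otimes E,\qquad E=\alpha\operatorname{diag}(e^{-\lambda_+\tau},e^{-\lambda_-\tau}),$$

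$$M_j=\begin{pmatrix}\lambda_+^2+g_j\lambda_++k_j&-\Omega^2\zeta_j^2\lambda_-\\-\Omega^2\bar\zeta_j^2\lambda_+&\lambda_-^2+g_j\lambda_-+k_j\end{pmatrix},$$

where $\lambda_\pm=\lambda\pm i\Omega$ and $g_j=2S_j-1$. The *characteristic roots* are the zeros of $\det\mathcal M$. Rotations and translations of the plane always give the roots $0,\pm i\Omega$.

With $g=2S-1$ and $h=g^2-S^2=(S-1)(3S-1)$, we have $\det M_j=Q_{k_j,S_j}$, where

$$Q_{k,S}(\lambda)=\lambda^4+2g\lambda^3+(h+2k+2\Omega^2)\lambda^2+2g(k+\Omega^2)\lambda+(k-\Omega^2)^2+\Omega^2h.\tag{3}$$

Norms are Euclidean or operator norms unless marked. The constant $C$ does not depend on $N$ and may change from line to line. "With high probability" (whp) means with probability tending to one.

## II. System Dynamics in the Mean Field

Let $\theta\in[\pi/2,\pi)$ solve $\theta/\sin\theta=\tau\sqrt{\alpha/2}$, and put

$$\omega=\frac{2\theta}{\tau},\qquad \beta=-\omega\cot\theta\ge0,\qquad S_0=1+\beta,\qquad \rho=\frac{\sqrt{S_0}}{\omega}.$$

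Then

$$2\alpha=\beta^2+\omega^2,\qquad 2\alpha e^{-i\omega\tau}=(\beta+i\omega)^2.\tag{4}$$

Hence $R=\rho e^{i\omega t}$ solves the center-of-mass equation

$$\ddot R=(1-|\dot R|^2)\dot R-\alpha\big(R(t)-R(t-\tau)\big).$$

This is the primary rotating state of [1], [2]. In this section $\Omega=\omega$. We write $M_0,E_0$ for the matrices above at $(k,\zeta,\Omega)=(\alpha,\rho,\omega)$.

### A. Collective modes

**Lemma 1.** *The only zeros of $\det(M_0-E_0)$ with $\operatorname{Re}\lambda\ge0$ are $0,\pm i\omega$, and they are simple.*

*Proof.* Put $Y(s)=s+\beta+\alpha(1-e^{-s\tau})/s$ and $Y_\pm=Y(\lambda_\pm)$. Then $\det(M_0-E_0)=\lambda_+\lambda_-D(\lambda)$, where

$$D=(S_0+Y_+)(S_0+Y_-)-S_0^2=Y_+Y_-+S_0(Y_++Y_-).$$

For real $y$, with $\operatorname{sinc}y=(\sin y)/y$,

$$Y(iy)=\alpha\tau(\operatorname{sinc}y\tau-\operatorname{sinc}\omega\tau)+iy\Big(1-\frac{\operatorname{sinc}^2(y\tau/2)}{\operatorname{sinc}^2\theta}\Big).\tag{5}$$

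Thus $Y(\pm i\omega)=0$ and $D(0)=0$, while $D'(0)=4S_0(1-\theta\cot\theta)>0$.

We next show that $D(i\nu)\ne0$ for $\nu>0$. Negative $\nu$ follows by conjugation. Set

$$\phi=\nu\tau/2,\qquad y_\pm=\nu\pm\omega,\qquad T=\nu\cos\phi+\beta\sin\phi.$$

When $\sin\phi\neq0$ we have $T=(2/\tau)\sin\phi\,(\phi\cot\phi-\theta\cot\theta)$. The function $\phi\cot\phi$ decreases between its poles. Equation (4) gives

$$P_\pm:=e^{i\phi}y_\pm Y_\pm=\beta T-y_\pm^2\sin\phi+i(\nu\pm2\omega)T.$$

Since $T$ and $\sin\phi$ cannot vanish together, $P_+\ne0$. Likewise $P_-\ne0$ unless $\nu\in\{\omega,2\omega\}$.

At $\nu=2\omega$ we have $D=S_0Y_+\ne0$. At $\nu=\omega$ we have $Y_-=\beta+\alpha\tau>0$ and $\operatorname{Im}Y_+=2\omega\sin^2\theta$, so $\operatorname{Im}D>0$. For all other $\nu$, the equation $D=0$ is equivalent to

$$\frac{y_+}{P_+}+\frac{y_-}{P_-}=-\frac{e^{-i\phi}}{S_0}.\tag{6}$$

*Case $0<\nu<\omega$.* Here $T>0$, $\sin\phi>0$ and $y_\pm(\nu\pm2\omega)>0$. The left side of (6) has negative imaginary part, and the right side has positive imaginary part.

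*Case $\nu>2\omega$.* If $T\ne0$ and $T\sin\phi\ge0$, the same comparison applies after multiplying (6) by $T$. Otherwise $\sin\phi\ne0$ and $T\sin\phi\le0$. Then $\sin\phi\operatorname{Re}P_\pm<0$, and $\nu\sin\phi\cos\phi=T\sin\phi-\beta\sin^2\phi\le0$. After multiplying (6) by $\sin\phi$, the left side has negative real part and the right side has nonnegative real part.

*Case $\omega<\nu<2\omega$.* Expanding gives

$$\operatorname{Im}(P_+\bar P_-)=4\omega T(\beta T-\omega^2\sin\phi).$$

For $\theta<\phi\le\pi$ this is nonnegative, because $T<0\le\sin\phi$. For $\pi<\phi<2\theta$ it is positive, because $\beta>0$ and $T/\sin\phi>2\omega\cot2\theta+\beta=\omega^2/\beta$. So $\operatorname{Im}(Y_+\bar Y_-)\ge0$. Also $\operatorname{Im}Y_-<0$ by (5). Therefore

$$\operatorname{Im}(\bar Y_+D)=|Y_+|^2\operatorname{Im}Y_--S_0\operatorname{Im}(Y_+\bar Y_-)<0.$$

We have shown that $D(\lambda)/\lambda$ never vanishes on the imaginary axis. Its zeros in the right half-plane are bounded, locally uniformly in the parameters. Their number is therefore constant on the connected region $\alpha\tau^2\ge\pi^2/2$.

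To count them, choose parameters for which $\omega\tau\in(\pi,2\pi)$ is the global minimum point of sinc. By (5) and the minimum principle, the bounded function $Y(s)-s$ has nonnegative real part in the right half-plane. For $\operatorname{Re}\lambda>0$ this gives $|S_0+Y_\pm|>S_0$, so $D\ne0$. ∎

### B. One agent in the rotating field

Suppose that the neighbors of an agent have average position $\rho e^{i\omega t}$. Then (2) becomes

$$[k-\omega^2+i\omega(S-1)]\zeta=k\rho e^{-i\omega\tau},\qquad S=\omega^2|\zeta|^2.\tag{7}$$

This is the degree-dependent equation solved numerically in [1]. Its solutions correspond one-to-one to the real roots $S$ of the cubic

$$\Phi(k,S)=S\big[(k-\omega^2)^2+\omega^2(1-S)^2\big]-k^2S_0.$$

These roots are positive when $k>0$. By (3), $\partial_S\Phi=Q_{k,S}(0)$. In particular, $\Phi$ is strictly increasing in $S$ on $[1,\infty)$.

For $0<S\le1$, $\Phi$ is strictly decreasing in $k\ge0$ and vanishes at

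$$K(S)=\frac{\mu}{1+\sqrt{1+(S_0-S)\mu/(S\omega^2)}},\qquad \mu=\omega^2+(1-S)^2.$$

Define

$$\boxed{\;k_*=\min_{1/2\le S\le1}K(S),\qquad x_*=\frac{k_*}{\alpha},\qquad c^*=\frac1{H(x_*)},\qquad H(x)=1-x+x\ln x.\;}\tag{8}$$

We have $\Phi(\alpha,S_0)=0$ and $\partial_S\Phi(\alpha,S_0)>0$. Hence $\Phi(\alpha,S)<0$ for some $S\in[1/2,1]$. It follows that $0<x_*<1$ and $1<c^*<\infty$.

The existence proof will exclude the curve on which $\Phi$ can have a triple root. That is, it will assume

$$\omega\ne\sqrt{1/3}+\sqrt{8/(27S_0)}.\tag{9}$$

Call a polynomial *stable* if all its roots have negative real part. For global coupling, $Q_{\alpha,S_0}$ governs the transverse modes studied in [5].

**Lemma 2.**

*(a) $Q_{\alpha,S_0}$ is stable. If (9) holds and $k>k_*$, then $\Phi(k,\cdot)$ has a real root $S$ for which $Q_{k,S}$ is stable.*

*(b) If $0\le k<k_*$, then $\Phi(k,\cdot)$ has exactly one real root $S$, and $Q_{k,S}$ has a simple root $\lambda_*$ with $\operatorname{Re}\lambda_*>0$. Moreover, $Q_{k',S'}(\lambda_*)\neq0$ whenever $k'>k$, $S'$ is real and $\Phi(k',S')=0$.*

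*Proof.* (a) The third Hurwitz determinant of (3) is $4g^2k(h+4\omega^2)$. For $k>0$, the quartic is therefore stable if

$$S>1/2,\qquad \partial_S\Phi>0,\qquad h+4\omega^2>0.$$

All three conditions hold at $(\alpha,S_0)$.

Let $k>k_*$. Then $\Phi(k,\cdot)$ is negative somewhere in $[1/2,1]$. It therefore changes sign from negative to positive at some root $S>1/2$, which is simple or triple. A triple root requires $(k-\omega^2)^2=\omega^2/3$ and $k^2S_0=8\omega^2/27$. Then $k<\omega/\sqrt3$, so $k=\omega^2-\omega/\sqrt3$, contradicting (9). Thus $\partial_S\Phi>0$.

Suppose that $h+4\omega^2\le0$. Then $S<1$ and $(k-\omega^2)^2>-\omega^2h\ge4\omega^4$, so $k>3\omega^2$. Hence

$$k^2>(k-\omega^2)^2>\omega^2(1-S)(3S-1)>\omega^2S(1-S).$$

But $\Phi=0$ and $S_0\ge1$ give $k^2<Sk^2+\omega^2S(1-S)^2$, that is, $k^2<\omega^2S(1-S)$. This contradiction proves (a).

(b) Now $\Phi(k,\cdot)>0$ on $[1/2,\infty)$. The three roots of the cubic sum to $2$, so exactly one is real, and it lies in $[0,1/2)$. If $k'>k$ and $0<S'\le S$, then $\Phi(k',S')<\Phi(k,S')\le0$. So every real root of $\Phi(k',\cdot)$ exceeds $S$.

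We claim that $Q_{k,S}$ has no real root. Since $k<K(1)\le\omega^2/2$, the number $v=(\omega^2-k)/\omega$ is positive. The inequality $\Phi(k,S)<\Phi(k,1)$ simplifies to $S(1-S)<v^2$, which gives $S<v$. A real root $\lambda$ would satisfy $|\lambda_++g+k/\lambda_+|=S$. However, the expression inside the modulus has imaginary part at least $v$. This proves the claim.

The roots thus form two conjugate pairs, whose real parts sum to $-g>0$. Let $\lambda_*$ be a root with the larger real part $\sigma>0$. Then $q=g+2\sigma\ge0$ is the difference of the two real parts. Write

$$Q_{k,S}=(\lambda^2-2\sigma\lambda+|\lambda_*|^2)(\lambda^2+2(g+\sigma)\lambda+n').$$

Comparing the coefficients of $\lambda^2$ and $\lambda$ and eliminating $n'$ gives

$$(|\lambda_*|^2-k-\omega^2)\,q=\sigma(q^2-S^2).$$

If $q=0$, then $S=k=0$. In that case the roots are $\pm i\omega$ and $1\pm i\omega$, so $q=1$, a contradiction. Hence $q>0$, the root $\lambda_*$ is simple, and

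$$|\lambda_*|^2=k+\omega^2+\sigma\Big(q-\frac{S^2}{q}\Big),\qquad q=2S-1+2\sigma.\tag{10}$$

If $\lambda_*$ were also a root of $Q_{k',S'}$, the same factorization would give (10) at $(k',S')$. At fixed $\sigma$, the right side of (10) increases with $k$. Its derivative in $S$ is $2\sigma(1-S/q+S^2/q^2)>0$. Since $k'>k$ and $S'>S$, the two equations are incompatible. ∎

## III. Collective Rotation on the Random Graph

Call a rigid rotation *$\delta$-coherent* if, for a suitable choice of initial phase,

$$|\Omega-\omega|\le\delta,\qquad \frac1N\sum_j|\zeta_j-\rho|\le\delta,\qquad \max_j\Big|\sum_lB_{jl}(\zeta_l-\rho)\Big|\le\delta.$$

The last condition quantifies the approximation made in [1], that each agent sees its neighbors at the center of mass. Individual agents may still be far from the center of mass.

**Theorem.** *Let $\alpha\tau^2\ge\pi^2/2$, and define $c^*$ by (8).*

*(i) Suppose that $\liminf d/\ln N>c^*$ and that (9) holds. There are constants $C,\gamma>0$ such that whp (1) has a $C(\ln d)^{-1/4}$-coherent rigid rotation with the following properties.*

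- *It satisfies $|\Omega-\omega|+\big(N^{-1}\sum_j|\zeta_j-\rho|^2\big)^{1/2}\le Cd^{-1/2}$.*
- *Every $\zeta_j$ is within $C(\ln d)^{-1/4}$ of a solution of (7) with $k=k_j$.*
- *The roots $0,\pm i\Omega$ are simple, and all other characteristic roots have $\operatorname{Re}\lambda<-\gamma$.*
- *Every solution that starts sufficiently close to it converges exponentially to a translated, phase-shifted copy of it.*

*(ii) Suppose that $d/\ln N\to c<c^*$. There is $\delta>0$ such that whp every $\delta$-coherent rigid rotation has a characteristic root with $\operatorname{Re}\lambda>\delta$.*

Part (i) includes every fixed link probability $p$, which is the setting of [1].

For an example, take $\alpha=1$ and $\tau=3\pi/2$. Then $\omega=1$, $S_0=2$, and (9) holds. At $k=K(1/2)=(\sqrt{19}-2)/6$ we have $(1-k)^2>1/3$, so $\Phi(k,\cdot)$ is increasing. Hence $x_*=(\sqrt{19}-2)/6$ and $c^*\approx4.17$. The rotating state needs about four times as many links as connectivity does. In general $x_*\le\omega^2/(2\alpha)=\sin^2\theta$, so $c^*\to1$ as $\alpha\tau^2\to\infty$.

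### A. Properties of the graph

Put $\Pi=\mathbf 1\mathbf 1^{T}/N$, $W=B-\Pi$ and $\epsilon=d^{-1/2}$. Note that $x-\mathbf 1=W\mathbf 1$.

By [12, Theorem 5.2], if $d\ge c_0\ln N$ for a fixed $c_0>0$, then $\|A-\mathbb EA\|\le C\sqrt d$ whp. For fixed $x\in(0,1)$, Chernoff's bound gives

$$\Pr(x_j\le x)\le e^{-(H(x)-o(1))d}.\tag{11}$$

The corresponding upper-tail bound holds for $x>1$, and $H(3)>1$. So if $\liminf d/\ln N\ge1$, then whp

$$\|W\|\le C\epsilon,\qquad \max_jx_j\le3.\tag{12}$$

We also use the standard minimum-degree estimates [13, Ch. 3]. If $d/\ln N\to c\in[1,\infty)$, then $\min_jx_j$ converges in probability to the root $x_-\in[0,1)$ of $H(x)=1/c$. If $c<1$, there are isolated vertices whp.

### B. Existence above the threshold

Choose $x_0\in(x_*,1)$ with $\liminf dH(x_0)/\ln N>1$. By (11) and (12), whp all $x_j$ lie in $I=[x_0,3]$.

With $\zeta=\rho+u$, equation (2) for agent $j$ is

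$$[\alpha x-\Omega^2+i\Omega(\Omega^2|\zeta|^2-1)]\zeta=\alpha e^{-i\Omega\tau}(x\rho+b),\tag{13}$$

where $x=x_j$ and $b=(Bu)_j$. Its real Jacobian in $\zeta$ is $Q_{k,S}(0)$. Lemma 2(a) and the implicit function theorem give a smooth solution branch near each point $(x,b,\Omega)=(x,0,\omega)$ with $x\in I$.

Cover $I$ by finitely many such branches and select one for each $x$. Near $x=1$, select the branch through $\rho$. This gives a solution $\zeta=\rho+\Psi(x,b,\Omega)$ of (13) for $x\in I$ and $|b|,|\Omega-\omega|\le\delta_0$. It may jump in $x$, but it has the following properties:

- $\Psi$ is bounded, and is Lipschitz in $(b,\Omega)$ uniformly in $x$.
- $\Psi(1,0,\omega)=0$ and $|\Psi(x,b,\Omega)-\Psi(1,b,\Omega)|\le C|x-1|$.
- For some $\gamma>0$, all roots of the associated quartics have $\operatorname{Re}\lambda<-2\gamma$.

Extend $\Psi$ to all $x\ge0$ and $b\in\mathbb C$ by projecting these arguments onto $I$ and onto the disk $|b|\le\delta_0$.

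*Step 1: a contraction.* Let $\xi=(y,\Omega)\in\mathbb R^2$ be near $\xi_0=(0,\omega)$, and consider

$$u_j=\Psi\big(x_j,\,y+(Wu)_j,\,\Omega\big),\qquad j=1,\dots,N.\tag{14}$$

By (12), the right side is a contraction in $u$ with constant at most $1/2$ for large $N$. The solution $u(\xi)$ has bounded entries and is $C\sqrt N$-Lipschitz in $\xi$. With $\psi(\xi)=\Psi(1,y,\Omega)$,

$$\|u(\xi)-\psi(\xi)\mathbf 1\|\le C\|W\mathbf 1\|+C\|Wu\|\le C\epsilon\sqrt N.\tag{15}$$

*Step 2: self-consistency.* The map $f(\xi)=\psi(\xi)-y$ from $\mathbb R^2$ to $\mathbb C$ vanishes at $\xi_0$. We claim that its derivative there is invertible. By (13), any vector $(\dot y,\dot\Omega)$ in the kernel annihilates the differential of

$$\alpha-\Omega^2+i\Omega\big(\Omega^2(\rho+y)^2-1\big)-\alpha e^{-i\Omega\tau}.$$

The real part gives $(\alpha\tau\sin\omega\tau-2\omega)\dot\Omega=0$. Since $\sin\omega\tau\le0$, we get $\dot\Omega=0$. The imaginary part then gives $\dot y=0$.

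Let $\langle u\rangle=N^{-1}\sum_ju_j$. By (15), $\psi-\langle u\rangle=O(\epsilon)$. For a large constant $C_1$, the continuous map $\xi\mapsto f^{-1}\big(\psi(\xi)-\langle u(\xi)\rangle\big)$ therefore sends the disk $\mathcal D=\{|\xi-\xi_0|\le C_1\epsilon\}$ into itself. Brouwer's theorem gives a fixed point. At that point $\langle u\rangle=y$, and so $y\mathbf 1+Wu=Bu$.

For every $\xi\in\mathcal D$, (15) also gives $\|u(\xi)\|\le C\epsilon\sqrt N$.

*Step 3: a bound at every agent.* We must show that the projection in the definition of $\Psi$ is inactive. Fix $j$ and $\xi\in\mathcal D$. Delete all links at $j$, and mark the quantities of the resulting graph with primes. Under (12), $\|W-W'\|\le\sqrt3\,\epsilon$, so $\|W'\|\le C\epsilon$.

Condition on any primed graph with $\|W'\|\le C\epsilon$. It is independent of the links at $j$, and Step 1 applies to it. The weights

$$w_l=|u'_l|+\min(1,|x'_l-1|)$$

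are bounded and sum to at most $C\epsilon N$. Hence $Z=\sum_lA_{jl}w_l$ has conditional mean at most $C\epsilon d$. With $\eta=(\ln d)^{-1/2}$, Chernoff's bound gives, for large $N$,

$$\Pr(Z\ge\eta d)\le(C\epsilon/\eta)^{\eta d/C}\le \exp\big(-d\sqrt{\ln d}/C\big)\le N^{-4}.$$

Now insert $u'$ into the unprimed equation (14). The residual is $O(1)$ at $j$. At a neighbor $l$ of $j$ it is at most $C\big(d^{-1}+\min(1,|x'_l-1|)\big)$. Elsewhere it is zero. The contraction property gives $\|u-u'\|^2\le C(1+Z)$. When $Z<\eta d$, Cauchy–Schwarz yields

$$|(Bu)_j|\le\frac Zd+\frac{\sqrt{3d}}{d}\|u-u'\|\le C\sqrt\eta.$$

Take a union bound over $j$ and over a $1/N$-net of $\mathcal D$ with $O(N^2)$ points. By the Lipschitz bound in Step 1, passing to the net changes the entries of $Bu$ by $O(N^{-1/2})$. Thus whp

$$\sup_{\xi\in\mathcal D}\|Bu(\xi)\|_\infty\le C(\ln d)^{-1/4}<\delta_0.$$

The fixed point of Step 2 therefore solves (2) exactly. This proves the coherence bound and the first two properties in (i).

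### C. Stability above the threshold

By Lemma 1, we may decrease $\gamma$ so that $\det(M_0-E_0)$ has only its three symmetry zeros in $\operatorname{Re}\lambda\ge-\gamma$. On this half-plane, $\|M_j^{-1}\|\le C/(1+|\lambda|^2)$ and $\|E\|\le C$. Hence $\mathcal M_1=\operatorname{diag}(M_j)-W\otimes E$ is invertible there, by a Neumann series.

Let $U=N^{-1/2}\mathbf 1\otimes I_2$. Since $\mathcal M=\mathcal M_1-UEU^T$,

$$\det\mathcal M=\det\mathcal M_1\,\det(I_2-GE),\qquad G=U^T\mathcal M_1^{-1}U.$$

For $|\lambda|$ larger than a constant, $\|GE\|<1$. On the remaining compact set,

$$G=\frac1N\sum_jM_j^{-1}+O(\epsilon)=M_0^{-1}+O(\epsilon),$$

because $|x_j-1|+|\zeta_j-\rho|$ has average $O(\epsilon)$ and $\Omega=\omega+O(\epsilon)$. So $\det(I_2-GE)$ converges uniformly to $\det(M_0-E_0)/\det M_0$. By Rouché's theorem, $\det\mathcal M$ has exactly three zeros in $\operatorname{Re}\lambda\ge-\gamma$, counted with multiplicity. They must be $0,\pm i\Omega$.

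For nonlinear stability, use the variables $z_j-z_1$ and $\dot z_j$, together with

$$z_j(t)-z_l(t-\tau)=z_j(t)-z_l(t)+\int_{t-\tau}^t\dot z_l(s)\,ds.$$

This gives an autonomous retarded equation in which the rigid rotation is a periodic orbit. In the rotating frame its characteristic function is $\det\mathcal M/(\lambda_+\lambda_-)$, since the eliminated variable $z_1$ contributes the factor $\lambda_+\lambda_-$. The Floquet multiplier $1$ is therefore simple, and all others lie inside the unit circle.

A periodic orbit with this property is exponentially orbitally stable with asymptotic phase [14, Ch. 10]. Integrating $\dot z_1$ shows that the center of rotation also converges exponentially. This completes the proof of (i). ∎

**Corollary.** *There is $\epsilon_0(\alpha,\tau)>0$ such that on every $d$-regular graph with $\|A/d-\Pi\|\le\epsilon_0$, the solution $z_j=\rho e^{i\omega t}$ is exponentially stable up to translation and phase shift.*

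*Proof.* This is an exact solution with $M_j=M_0$ for all $j$. The argument above applies with $\epsilon_0$ in place of $\epsilon$. ∎

For a random $d$-regular graph with fixed $d\ge3$, whp $\|A/d-\Pi\|\le(2\sqrt{d-1}+o(1))/d$ [15]. A bounded number of links per agent therefore suffices when all degrees are equal.

### D. Instability below the threshold

If $c<1$, whp some agent is isolated. For $\delta<\omega$, equation (2) forces $\zeta_j=0$ at that agent. Its decoupled block then has the roots $1\pm i\Omega$, which proves (ii) in this case.

Now let $1\le c<c^*$, so that $x_-<x_*$. Apply Lemma 2(b) at $k=\alpha x_-$, and call the resulting quartic $Q_*$ and its unstable root $\lambda_*$. We must show that this single-agent instability survives the coupling. Smallness of $W$ alone does not suffice, because the system is non-normal and its dimension grows with $N$.

We choose small constants $\eta$, then $r$, then $\delta$, and finally take $N$ large.

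*Step 1: low-degree agents are few and far apart.* Let $\mathcal L=\{j:x_j\le x_-+\eta\}$, and let $\mathcal R$ be its complement. Take $\eta$ so small that $x_-+\eta<x_*$ and $cH(x_-+\eta)>0.99$. By (11) and Markov's inequality, $|\mathcal L|\le N^{0.01}$ whp.

Put $n=\lfloor\ln N/(4\ln d)\rfloor$. The expected number of paths of length $m$ is at most $Nd^m$. Given a path of length $m\le3n+1$, the numbers of neighbors of its two endpoints outside the path are independent. Each is at most $(x_-+\eta)d$ with probability at most $N^{-0.99}$. The expected number of such paths with both endpoints in $\mathcal L$ is thus at most

$$2Nd^{3n+1}N^{-1.98}=o(1).$$

So whp distinct vertices of $\mathcal L$ are at distance greater than $3n+1$.

The rest of the proof is deterministic. It applies simultaneously to all $\delta$-coherent rigid rotations.

*Step 2: the individual blocks.* Coherence and (2) imply that the $\zeta_j$ are uniformly bounded and that $\Phi(k_j,S_j)=O(\delta)$. Put $\kappa=|Q_*'(\lambda_*)|/2>0$. By Lemma 2(b) and compactness, we can choose $\eta,r,\delta$ so that the disk $|\lambda-\lambda_*|\le4r$ lies in the open right half-plane and, on this disk:

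- $\|M_j^{-1}\|\le C$ for all $j\in\mathcal R$.
- $|Q_{k_j,S_j}'(\lambda)-Q_*'(\lambda_*)|\le\kappa/2$ for all $j\in\mathcal L$.

The first statement uses the last assertion of Lemma 2(b), and the second uses uniqueness of the real root. For a vertex $j_0$ of minimum degree, $\det M_{j_0}$ is as close to $Q_*$ as we wish when $\delta$ is small and $N$ is large.

*Step 3: decay of the inverse.* Let $\mathbf M=\operatorname{diag}(M_j)_{j\in\mathcal R}$. The $\mathcal R$-block of $\mathcal M$ is $\mathbf M(I-X)$, where $X=\mathbf M^{-1}(B_{\mathcal{RR}}\otimes E)$. By (12),

$$X=X_0+O(\epsilon),\qquad X_0=\mathbf M^{-1}U_{\mathcal R}EU_{\mathcal R}^T.$$

The $2\times2$ matrix

$$\Gamma=U_{\mathcal R}^T\mathbf M^{-1}U_{\mathcal R}E=\frac1N\sum_{j\in\mathcal R}M_j^{-1}E$$

differs from $M_0^{-1}E_0$ by $O(\delta)+o(1)$. By Lemma 1, $\det(I_2-\Gamma)$ is bounded away from zero on the disk. The cubic

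$$\chi(s)=\frac{s\det(sI_2-\Gamma)}{\det(I_2-\Gamma)}$$

therefore has bounded coefficients. It satisfies $\chi(1)=1$, and $\chi(X_0)=0$ by the Cayley–Hamilton theorem for $\Gamma$. Hence $\|\chi(X)\|\le C\epsilon$.

Write $1-\chi(s)^m=(1-s)\pi_m(s)$, where $\pi_m$ is a polynomial of degree $3m-1$. Taking $m=1$ shows that $\|(I-X)^{-1}\|\le C$. Taking $m=n$ gives

$$\|(I-X)^{-1}-\pi_n(X)\|\le C(C\epsilon)^n=N^{-1/8+o(1)}.\tag{16}$$

*Step 4: reduction to $\mathcal L$.* There are no links within $\mathcal L$. The Schur complement of the $\mathcal R$-block is thus $\operatorname{diag}(M_j)_{j\in\mathcal L}-\Sigma$, where

$$\Sigma=(B_{\mathcal{LR}}\otimes E)(I-X)^{-1}\mathbf M^{-1}(B_{\mathcal{RL}}\otimes E).$$

Each row of $B$ has squared norm at most $3/d$, so the diagonal blocks $\Sigma_{jj}$ are $O(1/d)$.

The contribution of $\pi_n(X)$ to $\Sigma$ involves only walks of length at most $3n+1$. By Step 1, it vanishes off the block diagonal. By (16), the off-diagonal part $\Sigma_{\rm off}$ then satisfies

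$$\|\Sigma_{\rm off}\|\le|\mathcal L|\,N^{-1/8+o(1)}\le N^{-0.1}.$$

*Step 5: a contour.* For $j\in\mathcal L$, the function $f_j=\det(M_j-\Sigma_{jj})$ is analytic on the disk and equals $Q_{k_j,S_j}+O(1/d)$. By Cauchy's estimate and Step 2, $|f_j'-Q_*'(\lambda_*)|\le\kappa$ on $|\lambda-\lambda_*|\le3r$. On this smaller disk, therefore,

$$|f_j(\lambda)-f_j(\lambda')|\ge\kappa|\lambda-\lambda'|.$$

The subset where $|f_j|\le N^{-0.02}$ has diameter at most $2N^{-0.02}/\kappa$. There are at most $N^{0.01}$ such sets, so some circle about $\lambda_*$ with radius in $[r,2r]$ avoids them all.

On that circle, $\|(M_j-\Sigma_{jj})^{-1}\|\le CN^{0.02}$. The matrix

$$\operatorname{diag}(M_j-\Sigma_{jj})-t\,\Sigma_{\rm off}$$

is thus invertible on the circle for all $t\in[0,1]$. By the argument principle, $\det\mathcal M$ has as many zeros inside the circle as $\prod_{j\in\mathcal L}f_j$.

Rouché's theorem, comparing $f_{j_0}$ with $Q_*$, gives a zero of $f_{j_0}$ within distance $r$ of $\lambda_*$. So there is a characteristic root with real part at least $\operatorname{Re}\lambda_*-2r$. This exceeds $\delta$ when $\delta$ is small, which proves (ii). ∎

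## IV. Conclusion

For $\alpha\tau^2\ge\pi^2/2$, the mean-field rotating state with the effective coupling of [1] approximates a stable solution of the full swarm down to mean degree $c^*\ln N$, and no further. The center-of-mass equation is stable throughout this parameter range. What fails is the locking of agents whose degree is below a fraction $x_*$ of the mean. On regular expanders there are no such agents, and bounded degree is enough.

The results have definite limits. They concern the primary rotating state, and not the ring or translating states. Part (i) omits the curve excluded by (9), and it does not give a basin of attraction uniform in $N$. The threshold is asymptotic, so it need not be accurate for small swarms.

Part (ii) does not rule out motions in which most agents keep rotating while a few unlock, as in the hybrid states of [4]. Whether such motions persist for all time below the threshold is a natural next question.
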